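# Longest Repeats and Waiting Times in the Ehrenfeucht–Mycielski Sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Ehrenfeucht–Mycielski sequence, every bit contradicts the prediction made from the longest matching context. We prove that the longest repeated word in its first $n$ bits has length $(1+o(1))\log_2 n$. No binary sequence can do better, and the previous upper bound was $2\log_2 n+O(1)$. We also prove that every word of length $k$ appears within the first $5^{k+o(k)}$ bits, where earlier bounds were of tower or Ackermann type. For each fixed $\delta>0$, all but an exponentially small fraction of these words appear within $2^{(1+\delta)k}$ bits. As a consequence, LZ78 does not compress the sequence.

## I. Introduction

In 1992, Ehrenfeucht and Mycielski [1] defined a binary sequence by playing against a natural predictor. The predictor finds the longest suffix of the past that has been seen before, and guesses the bit that most recently followed it. The sequence always supplies the other bit. They proved that every word occurs in it, and asked how random it is.

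Computations [2], [3] suggest that the sequence resembles a de Bruijn sequence at every scale. The longest repeat in the first $n$ bits has length close to $\log_2 n$, and all words of length $k$ have appeared not long after time $2^k$. Both figures are at the pigeonhole limit; fair coin flips have repeats twice as long.

The proved bounds have been far from this picture. For repeats, Sutner's estimate [2] gives $2\log_2n+O(1)$. For the time by which all words of length $k$ appear, Herman and Soltys [3] gave a bound in terms of the Ackermann function, and McConnell [4] gave a tower of exponentials.

Other work has described the structure of the sequence. McConnell [5] and Sutner [2] studied the excursions of the match length and their relation to cycles in de Bruijn graphs. Kieffer and Szpankowski [6] used the tree of repeated words to bound the frequency of ones; see also [7]. They showed that the non-branching strands of this tree are short, apart from $o(n)$ edges. An exceptional set of that size could hide any given word, so this does not bound waiting times.

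Our starting point is the analysis of LZ78-based probability assignments by Sagan and Weissman [8]. They split a sequence according to contexts of growing length and account for empirical entropy separately at each context. What happens at long contexts is then compared with what happens at short ones. They use this to bound a log loss from above. We use it in the opposite direction: if long contexts have nearly all possible continuations, then the entropy at every shorter context is nearly one bit.

In this paper, we determine the first-order growth of the longest repeat (Theorem IV.4). We also show that the waiting time for all words is singly exponential (Theorem V.2), and find the sharp exponent for almost all words (Theorem V.3). The main new ingredient is that, around most long contexts, the sequence obeys a linear rule over $\mathbb F_2$. The rule involves the difference operator familiar from Lempel's work on de Bruijn graphs [9]. To exploit it, we adapt a covering argument of Kirichenko [10] from Boolean function theory. Theorem V.3 uses a forward–backward martingale decomposition in the manner of Lyons and Zheng [11].

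Section II fixes notation, and Section III describes the repeated words. Section IV treats the longest repeat, Section V treats waiting times, and Section VI concludes. Longer proofs are in the appendices.

## II. Notation and Conventions

**Words.** All words are binary, and $\bar a=1-a$. We write $x_s^t=x_s\cdots x_t$ and $x^t=x_1^t$. A *factor* is a contiguous subword. The length of the longest common suffix of $x^s$ and $x^t$ is $\operatorname{lcs}(s,t)$.

**Occurrences.** A word $w$ *occurs at time* $t$ if it is a suffix of $x^t$. The empty word occurs at every $t\ge0$. The first two such times are $t_1(w)<t_2(w)$. A word occurring at time $t$ is *new* if $t=t_1(w)$, and *old* otherwise.

**Miscellaneous.** Logarithms are to base $2$. Letters are added modulo $2$.

| Notation | Meaning |
|---|---|
| $\alpha(t)$ | length of the longest old suffix at time $t$ |
| $\Lambda(n)$ | $\max_{t\le n}\alpha(t)$, the length of the longest word occurring twice in $x^n$ |
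| $W(k)$ | the largest $t_1(w)$ over words $w$ of length $k$ |

## III. The Sequence and Its Repeated Words

### A. Review: The Ehrenfeucht–Mycielski Sequence

**Definition III.1 (The sequence).** Set $x_1=0$. For $t\ge1$, the *match* of $t$ is the time $s\in[0,t-1]$ maximizing $\operatorname{lcs}(s,t)$, with ties going to the largest $s$. Set $x_{t+1}=\bar x_{s+1}$.

The sequence begins $0100110101110001\ldots$

**Lemma III.2 ([1]).** *The first two occurrences of any word are followed by different letters. Every word occurs infinitely often.*

*Proof.* The match of $t_2(w)$ is an earlier occurrence of $w$, so it is $t_1(w)$. This gives the first claim. Suppose that $w$ occurs infinitely often. For each $\ell$, some $vw$ with $|v|=\ell$ occurs twice, so $vw0$ and $vw1$ both occur. Hence $w0$ and $w1$ occur at arbitrarily late times. Induct on the length. ∎

It follows that, if $w$ occurs at time $t$,

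$$wx_{t+1}\text{ is new at time }t+1\iff t\in\{t_1(w),t_2(w)\}.\tag{1}$$

Also $\alpha(t+1)\le\alpha(t)+1$. Finally $\alpha(t)\to\infty$, since there are finitely many words of each length.

### B. Excursions

The de Bruijn graph of order $k$ has the words of length $k$ as vertices and those of length $k+1$ as edges. The sequence traces a walk in it. The edge read at time $t\ge k+1$ is new exactly when $\alpha(t)\le k$.

**Definition III.3 (Excursions and bases).** An *excursion of level $k$* is a maximal interval $[s+1,e]$ of positive integers on which $\alpha\le k$. Its *base* is $x^k$ if $s=0$, and is the length-$k$ suffix of $x^s$ otherwise.

For example, the excursions of level $2$ are $[1,8]$, $\{12\}$ and $\{15\}$, with bases $01$, $11$ and $00$. Every excursion of level $k$ has $\alpha(e)=k$ and $\alpha(e+1)=k+1$. The next lemma is a form of the structure found in [2], [5].

**Lemma III.4 (Excursions are closed).**

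*(a) The base of an excursion $[s+1,e]$ occurs at time $e$. Thus the edges read during the excursion form a closed trail.*

*(b) A word $w$ is a base if and only if it is a prefix of $x$, or its first two occurrences are preceded by the same letter. In the second case, its excursion has $s=t_2(w)$.*

*Proof sketch (complete proof in Appendix A).* As in Euler's argument, a trail of unused edges can only get stuck where it started.

### C. Repeated Words at Record Times

**Definition III.5 (Repeated words).** Let $T_K$ be the end of the first excursion of level $K$. For a given $K$, put

$$S=\{w:t_2(w)\le T_K\},\qquad S_k=S\cap\{0,1\}^k,\qquad s_k=|S_k|.$$

Let $N_i(u)$ count the words $v$ of length $i$ with $uv\in S$. For $u\in S$, let $h(u)$ be the largest $i$ with $N_i(u)>0$.

The set $S$ is closed under taking factors, and its longest words have length $K$. It contains $x^K$ and every suffix of $x^{T_K}$ of length at most $K$. The edges read in an excursion are distinct, so

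$$T_K\le2^{K+1}+K.\tag{2}$$

**Lemma III.6 (Balance).** *Every $w\in S$ has $t_2(w)<T_K$, so $w0$ and $w1$ both occur in $x^{T_K}$. For every word $u$,*

$$\#\{a:au\in S\}=\#\{c:uc\in S\}.\tag{3}$$

*Consequently, for each $0\le i'\le i$, the number of pairs $(v,v')$ with $|v|=i'$, $|v'|=i-i'$ and $vuv'\in S$ equals $N_i(u)$.*

**Lemma III.7 (Bases are rare).** *For $1\le k\le K$ and every integer $p\ge1$, the set $S_k$ contains at most $2s_k/p+2^{p+1}$ bases.*

*Proof sketch for both lemmas (complete proofs in Appendix A).* At time $T_K$ no excursion of level at most $K$ is unfinished, so in-degrees equal out-degrees. Each base lies on a closed walk. Long walks use up many words, and short walks consist of periodic words.

## IV. Growth of the Longest Repeat

### A. Continuations of a Single Context

For an even integer $Q\ge4$, put

$$L=2^{Q^2},\qquad j=(Q+2)L.$$

Thus $L$ is a small fraction of $j$ when $Q$ is large.

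**Definition IV.1 (Clean context).** A word $z$ of length $b\ge2$ is *clean* if no base in $S$, of length between $b-1$ and $b+j-1$, is a factor of a word $vzv'$ with $|v|=|v'|=j$.

**Lemma IV.2 (One continuation forces many).** *If $z$ is clean and $N_j(z)\ge1$, then $N_{j-2L}(z)\ge2^{j-5L}$.*

*Proof sketch (complete proof in Appendix B).* Record, for each letter, whether it differs from the letter that first followed the preceding $b$ letters. In these coordinates, a continuation of length $m$ becomes a sequence whose $m$th difference is identically $1$. Adding a shifted binomial sequence turns it into a continuation of length $m-1$, and about $m/2$ shifts are available. After $2L$ steps, these choices produce $2^{j-5L}$ different results.

### B. From Single Contexts to the Whole Sequence

**Proposition IV.3 (A nearly full level).** *For every $\eta\in(0,1)$ and all sufficiently large $K$, there is $k\ge(1-\eta)K$ with $s_k\ge2^{(1-\eta)k}$.*

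*Proof sketch (complete proof in Appendix B).* By (3), the uniform law on $S_k$ is stationary. If its entropy is deficient, then many long contexts have few continuations. If most of them are clean, Lemma IV.2 shows that a slightly lower level is much larger. If not, there are many bases, and Lemma III.7 gives the same conclusion. Such rapid growth can last for only $\eta K$ levels.

**Theorem IV.4 (Longest repeat).** *We have $T_K=2^{K+o(K)}$, and*

$$\lim_{n\to\infty}\frac{\Lambda(n)}{\log n}=1.$$

*Proof.* Since $T_K\ge s_k$ for every $k$, Proposition IV.3 gives $T_K\ge2^{(1-\eta)^2K}$ for large $K$. Together with (2), this proves the first claim. The second follows because $\Lambda(n)=K$ for $T_{K-1}<n\le T_K$. ∎

### C. Consequence for LZ78

Let $C(x^n)$ be the number of phrases in the LZ78 parsing [12] of $x^n$. Let $q^{\mathrm{LZ78},\Pi}$ be the probability assignment of [8], which runs a Bayesian mixture with prior $\Pi$ at each node of the parsing tree.

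**Corollary IV.5.** *We have $C(x^n)\sim n/\log n$. For every prior $\Pi$ of full support,*

$$\lim_{n\to\infty}\frac1n\log\frac1{q^{\mathrm{LZ78},\Pi}(x^n)}=1.$$

*Proof.* A phrase without its last letter is an earlier phrase. So phrases have length at most $\Lambda(n)+1$, and $C(x^n)\ge(1-o(1))n/\log n$. The reverse inequality holds for every binary sequence [13]. By [8, Section III-E], for a prior of full support the normalized log loss differs from $C(x^n)\log C(x^n)/n$ by $o(1)$, uniformly over sequences. ∎

## V. Waiting Times for Words

### A. Every Word

Call $u\in S$ *binary*, *unary* or *terminal* according as $N_1(u)$ is $2$, $1$ or $0$. By (3), the classification is the same for left and right extensions.

**Lemma V.1 (Unary words have short extensions).** *If $u$ is unary, then $h(u)\le3$. Hence any word has at most three unary suffixes and at most three unary prefixes.*

*Proof sketch (complete proof in Appendix C).* As in [6], [7], the later occurrences of $u$ agree with one fixed occurrence for longer and longer. The letters that follow them then alternate. At a record time this contradicts (3), with no exceptional words.

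**Theorem V.2 (Waiting time for all words).** *For every $k$, $W(k)\le2^{4k+1}+4k$. As $k\to\infty$,*

$$W(k)\le5^{k+o(k)}.$$

*Proof.* Suppose that $h(u)\ge4$. Take a left extension of $u$ by $h(u)$ letters in $S$, and delete its first four letters. The resulting word $vu$ has $h(vu)\ge4$, so it is binary. Thus $uc\in S$ and $h(uc)\ge h(u)-4$ for both letters $c$. The empty word has $h=K$, so for $K=4k$ all words of length $k$ lie in $S$. Now (2) gives the first bound.

For the second, let $G(u)=1+\#\{v:vu\in S\}$. For $u\in S$, the words $vu\in S$ form a tree. Let it have $n_2$ binary, $n_1$ unary and $n_0$ terminal nodes, so that $n_0=n_2+1$. Each unary node is a suffix of a terminal node, so $n_1\le3n_0$ by Lemma V.1. Hence $G(u)\le5n_0$.

Each binary node $vu$ has $vuc\in S$, so

$$G(uc)\ge1+n_2=n_0\ge G(u)/5.$$

The inequality $G(uc)\ge G(u)/5$ also holds trivially when $u\notin S$. Therefore $G(w)\ge(1+|S|)/5^{|w|}$ for every $w$. So $S$ contains all words of length $k$ once $|S|\ge5^k$. By Proposition IV.3, this happens for some $K\le(1+o(1))k\log5$. Apply (2). ∎

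### B. Almost Every Word

**Theorem V.3 (Waiting time for almost all words).** *Fix $\delta\in(0,1]$. For all sufficiently large $k$, the fraction of words $w$ of length $k$ with $t_1(w)>2^{(1+\delta)k}$ is at most $e^{-\delta^2k/80}$.*

*Proof sketch (complete proof in Appendix C).* Read independent fair bits, and track the length of the longest suffix lying in $S$. By (3), its change is the difference of a forward and a backward martingale. Lemma V.1 bounds their increments. The length is therefore concentrated, and Proposition IV.3 locates it near $K$.

**Remark V.4.** The exponent in Theorem V.3 is sharp, since at most $2^{(1-\delta)k}$ words of length $k$ occur by time $2^{(1-\delta)k}$. Also $\alpha(n)\ge k$ whenever $n>W(k)$. So Theorems IV.4 and V.2 give $(0.43-o(1))\log n\le\alpha(n)\le(1+o(1))\log n$ along all $n$.

## VI. Conclusion

We showed that repeats in the Ehrenfeucht–Mycielski sequence are, to first order, as short as in any binary sequence. We also showed that the waiting time for all words of length $k$ is singly exponential, and that almost all of them appear at time $2^{k+o(k)}$ on the exponential scale.

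Two finer statements suggested by computation are not proved here. We do not obtain $W(k)=2^{k+o(k)}$, so the base of the exponential remains between $2$ and $5$. Nor do we show that $\Lambda(n)-\log n$ is bounded.

## Appendix A. Proofs: The Sequence and Its Repeated Words

**Proof of Lemma III.4.** (a) The edges read during excursions of level $k$ are exactly the first occurrences of edges. By induction, the edges used before the present excursion form a union of closed trails.

Let $v$ be the vertex at time $e$, and suppose that it is not the base. Among the edges used up to time $e$, the in-degree of $v$ then exceeds its out-degree by one. So its out-degree is at most $1$. By Lemma III.2, $v$ has at most one occurrence before $e$. By (1), the next edge is new, contradicting $\alpha(e+1)=k+1$.

(b) Let $w$ be the base of an excursion with $s>0$, and let $k=|w|$. Since $\alpha(s)>k$, some $aw$ is old at time $s$. Since $\alpha(s+1)\le k$, (1) gives $s=t_2(w)$. So the first two occurrences of $w$ are both preceded by $a$.

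Conversely, if they are preceded by the same letter, then $\alpha(t_2(w))>k$, while $\alpha(t_2(w)+1)\le k$ by (1). So $w$ is a base. Prefixes are bases by definition. ∎

**Proof of Lemma III.6.** Write $n=T_K$. If $w\in S$ had $t_2(w)=n$, then (1) would give $\alpha(n+1)\le|w|\le K$, which is false. This proves the first claim.

Since $\alpha(n+1)=K+1$, every excursion of level at most $K$ that has begun by time $n$ has ended by time $n$. By Lemma III.4(a), a word $w$ with $|w|\le K$ therefore has equally many left and right one-letter extensions among the factors of $x^n$. Call this number $d(w)$.

By the first claim, $d(w)=2$ exactly when $w\in S$. A factor of $x^n$ of length at most $K$ that is not in $S$ is not a suffix of $x^n$, so it has $d(w)=1$. Thus

$$d(w)=\mathbf 1\{w\text{ occurs in }x^n\}+\mathbf 1\{w\in S\}.$$

For $|u|<K$, counting the factors $auc$ in two ways gives $\sum_a d(au)=\sum_c d(uc)$. That is,

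$$d(u)+\#\{a:au\in S\}=d(u)+\#\{c:uc\in S\}.$$

This is (3). For $|u|\ge K$, both sides of (3) vanish.

Finally, sum (3) over the words $vuv'$ with $|v|=i'$ and $|v'|=i-i'-1$. This shows that the counts for $i'$ and $i'+1$ agree. ∎

**Proof of Lemma III.7.** One base is $x^k$. Let $w\in S_k$ be another, with excursion $[s+1,e]$. Then $s=t_2(w)<T_K$, so $e\le T_K$.

Put $r_0=s$, and let $r_1<\dots<r_\ell=e$ be the times in the excursion at which $\alpha=k$. Let $v_i$ be the length-$k$ suffix at time $r_i$. Then $v_0=v_\ell=w$.

The length-$(k-1)$ suffixes at times $r_i$ and $r_{i+1}-1$ agree. Indeed, either these times coincide, or $[r_i+1,r_{i+1}-1]$ is an excursion of level $k-1$ and Lemma III.4(a) applies. So $v_0,\dots,v_\ell$ is a closed walk, and $w$ is a factor of a sequence of period $\ell$. At most $\sum_{\ell\le p}2^\ell=2^{p+1}-2$ words $w$ arise with $\ell\le p$.

Each time $t\le T_K$ with $\alpha(t)=k$ is the first occurrence of a word $av$ with $v\in S_k$. There are at most $2s_k$ such times. Different bases have disjoint excursions, so at most $2s_k/p$ bases have $\ell>p$. ∎

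## Appendix B. Proofs: Growth of the Longest Repeat

### A. The Linear Rule

Let $\varphi(w)$ be the letter following the first occurrence of $w$, and define

$$F(wc)=c+\varphi(w)\in\mathbb F_2.$$

**Lemma B.1.** *Suppose that $u$ is not a base.*

*(a) We have $\varphi(0u)\ne\varphi(1u)$. If $F(auc)=1$, then $au\in S$ if and only if $uc\in S$.*

*(b) If $u=u'c'$ and $u'$ is not a base either, then $F(auc)=F(au)+F(uc)$ for all letters $a,c$.*

*Proof.* By Lemma III.4(b), the first two occurrences of $u$ are preceded by letters $a_1$ and $\bar a_1$. They are the first occurrences of $a_1u$ and $\bar a_1u$. Hence

$$\varphi(a_1u)=\varphi(u),\qquad\varphi(\bar a_1u)=\varphi(u)+1.\tag{4}$$

(a) By (4), the condition $F(auc)=1$ defines a bijection $au\mapsto uc$ between the two left extensions and the two right extensions of $u$.

Let $au\in S$ and $t=t_2(au)<T_K$. Then $x_{t+1}=c$. The time $t$ is neither $t_1(u)$ nor $t_2(u)$, so $uc$ is old at time $t+1$ by (1). Thus $uc\in S$. The bijection therefore maps members of $S$ to members of $S$, and (3) gives the converse.

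(b) By (1), the first occurrence of $u=u'c'$ extends one of the first two occurrences of $u'$. That occurrence is preceded by $a_1$. Since $u'$ is not a base, it is the first occurrence of $a_1u'$. So $\varphi(a_1u')=c'$, which means $F(a_1u)=0$. Part (a), applied to $u'$, gives $F(\bar a_1u)=1$.

Now (4) reads $\varphi(au)=\varphi(u)+F(au)$. Add $c$ to both sides. ∎

### B. A Lemma on Polynomials

The triangular argument below is adapted from [10].

**Lemma B.2.** *As $r_0,\dots,r_{L-1}$ range over $[0,QL-1]$, the polynomial*

$$P=\sum_{i=0}^{L-1}(1+E^2)^iE^{r_i}\in\mathbb F_2[E]$$

*takes at least $2^{QL(1-2^{-Q})}$ values.*

*Proof.* Identify integers below $L$ with subsets of $\{0,\dots,Q^2-1\}$ through their binary digits. Put $\chi(i)=\sum_{\beta\in i}\beta\bmod Q$. Let $(o_\gamma)_{\gamma\in\mathbb Z_Q}$ list the $Q$ integers $2Lt$ and $2Lt+1$ with $0\le t<Q/2$.

We take $r_i=o_{\chi(i)}+2g_i$, where $g_i$ is a set disjoint from $i$. Then $r_i\le QL-1$. With $Y=1+E^2$, we have $P=\sum_\gamma E^{o_\gamma}P_\gamma$, where

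$$P_\gamma=\sum_{i:\chi(i)=\gamma}Y^i(1+Y)^{g_i}=\sum_{i:\chi(i)=\gamma}\ \sum_{f\subseteq g_i}Y^{i\cup f}.$$

Each $P_\gamma$ is a polynomial in $E^2$ of degree less than $L$. The exponents $o_\gamma+2t$ with $0\le t<L$ are all distinct, so $P$ determines every $P_\gamma$.

Call a pair $(\sigma,\gamma)$ *usable* if the set $\sigma$ has an element $\beta\equiv\chi(\sigma)-\gamma\pmod Q$. Fix one such $\beta$ for each usable pair, so that $\chi(\sigma\setminus\{\beta\})=\gamma$. Give the pair a free bit $\xi_{\sigma,\gamma}$, and put $\beta$ into $g_{\sigma\setminus\{\beta\}}$ exactly when that bit is $1$. Put nothing else into the sets $g_i$. These instructions do not conflict, because $(i,\beta)$ determines $(\sigma,\gamma)=(i\cup\{\beta\},\chi(i))$.

For a usable pair, the coefficient of $Y^\sigma$ in $P_\gamma$ is

$$\sum_{i\subseteq\sigma,\ \chi(i)=\gamma}\ \prod_{\beta\in\sigma\setminus i}\mathbf 1\{\beta\in g_i\}.$$

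The term $i=\sigma$, if present, is constant. The terms with $|\sigma\setminus i|=1$ add up to $\xi_{\sigma,\gamma}$. The remaining terms involve only bits $\xi_{\sigma',\gamma}$ with $\sigma'\subsetneq\sigma$. By induction on $|\sigma|$, the polynomial $P$ determines all the free bits.

For fixed $\sigma$, the residue $\chi(\sigma)-\gamma$ runs through all classes as $\gamma$ varies. Each class has $Q$ elements in $\{0,\dots,Q^2-1\}$, so it is missed by $L2^{-Q}$ sets $\sigma$. Hence exactly $QL2^{-Q}$ of the $QL$ pairs are not usable. ∎

### C. Proof of Lemma IV.2

Place $z$ at positions $0,\dots,b-1$. For $1\le m\le j$, an *$m$-line* is a word on positions $-m,\dots,b+m-1$ with three properties:

- it contains $z$ in its place;
- all its factors of length $b+m$ lie in $S$;
- $F=1$ on all its factors of length $b+m+1$.

**Step 1: existence of lines.** Every word of $S_{b+m}$ that contains $z$ in its place extends to an $m$-line. To extend to the right of the last window $au$ of length $b+m$, choose $c$ with $F(auc)=1$. To extend to the left of the first window $uc$, choose $a$ with $F(auc)=1$.

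In both cases $u\in S_{b+m-1}$, and $u$ is not a base because $z$ is clean. By Lemma B.1(a), the required letter exists and the new window lies in $S$.

**Step 2: coordinates.** For sequences $y:\mathbb Z\to\mathbb F_2$, let $(Ey)(t)=y(t+1)$ and $\Delta=1+E$. Given an $m$-line $\omega$, put

$$y(t)=F(\omega_t^{t+b}),\qquad -m\le t\le m-1.$$

The factors of $\omega$ of lengths $b-1,\dots,b+m-1$ lie in $S$, so they are not bases. Lemma B.1(b) and induction on $i$ give

$$F(\omega_t^{t+b+i})=(\Delta^iy)(t),\qquad 0\le i\le m,\quad -m\le t\le m-1-i.$$

In particular $\Delta^my=1$ wherever it is defined. A solution of $\Delta^my\equiv1$ is determined by any $m$ consecutive values, so $y$ extends uniquely to a solution on $\mathbb Z$. Let $R_m$ be the set of sequences obtained in this way.

The word $\omega_0^{b+m-1}\in S$ determines $y(0),\dots,y(m-1)$, and hence $y$. Therefore

$$N_m(z)\ge|R_m|.\tag{5}$$

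By Step 1 and the hypothesis, $R_j$ is nonempty.

**Step 3: descending one level.** Let $e_{m,r}(t)=\binom{t+r}{m}\bmod2$. Then $\Delta e_{m,r}=e_{m-1,r}$, and $e_{m,r}$ vanishes on $[-r,m-1-r]$. We claim that, for $m\ge2$ and $0\le r\le m$,

$$y\in R_m,\quad r\equiv1+(\Delta^{m-1}y)(0)\pmod 2\quad\Longrightarrow\quad y+e_{m,r}\in R_{m-1}.\tag{6}$$

Since $\Delta^m(y+e_{m,r})=0$, the sequence $\Delta^{m-1}(y+e_{m,r})$ is constant. Its value at $0$ is $(\Delta^{m-1}y)(0)+r=1$.

Put $s=\min(0,1-r)$, so that $1-m\le s\le0$. If $\omega$ is a line giving $y$, its factor $\omega_s^{s+b+m-2}$ lies in $S_{b+m-1}$ and contains $z$. By Step 1, this factor gives some $y'\in R_{m-1}$ that agrees with $y$ on $[s,s+m-2]$. The sequence $e_{m,r}$ vanishes on this interval. So $y'$ and $y+e_{m,r}$ solve the same equation of order $m-1$ and agree at $m-1$ consecutive points. They are equal, which proves (6).

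**Step 4: removing the parity condition.** Let $m\ge4$, $y\in R_m$, and let $r\in[0,m-1]$ be arbitrary. Two values $r'\in\{0,1,2,3\}$ have the parity required by (6), and $\binom{r'}2\bmod2$ differs between them. Since

$$\big(\Delta^{m-2}(y+e_{m,r'})\big)(0)=(\Delta^{m-2}y)(0)+\binom{r'}2,$$

one of the two makes $r$ admissible in a second application of (6). For that $r'$,

$$y+e_{m,r'}+e_{m-1,r}\in R_{m-2}.$$

**Step 5: counting.** Fix $y\in R_j$ and any $r_0,\dots,r_{L-1}\in[0,QL-1]$. Apply Step 4 with $m=j-2i$ and $r=r_i$, for $i=0,\dots,L-1$. This is allowed because $j-2i-1\ge QL+1$.

We have $e_{m,r}=E^r\Delta^{j-m}e_{j,0}$ and $\Delta^2=1+E^2$. Hence $R_{j-2L}$ contains

$$y+\big((1+E)P+P'\big)e_{j,0},$$

where $P$ is as in Lemma B.2 and $P'=\sum_i\Delta^{2i}E^{r_i'}$ has degree at most $2L+1$.

The polynomial in parentheses has degree at most $j$. No nonzero polynomial of degree at most $j$ annihilates $e_{j,0}$. To see this, write it in powers of $\Delta$ with lowest term $\Delta^i$, and apply $\Delta^{j-i}$; the result is the constant sequence $1$.

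There are at most $2^{2L+2}$ possibilities for $P'$. So each element of $R_{j-2L}$ arises from at most $2^{2L+2}$ values of $P$. By Lemma B.2,

$$\log|R_{j-2L}|\ge QL(1-2^{-Q})-2L-2\ge(Q-3)L=j-5L.$$

Now use (5). ∎

### D. Proof of Proposition IV.3

Put $M=2/\eta$. Choose $Q$ so large that

$$\eta j/2-5L+\log(\eta/4)\ge2LM.\tag{7}$$

Then set

$$\theta=\frac{\eta\,2^{-4j}}{4(j+1)},\qquad p=\left\lceil\frac{2^{M(j+1)+2}}{\theta}\right\rceil,\qquad s_*=\frac{2^{p+2}}{\theta}.$$

These constants do not depend on $K$.

**Claim.** *If $k\ge j+2$ and $s_*\le s_k\le2^{(1-\eta)k}$, there is $k'\in[k-j-1,k-1]$ with $s_{k'}\ge2^{M(k-k')}s_k$.*

*Proof of claim.* Let $V$ be uniform on $S_k$, and put $b=k-j$. By (3), $V_1^{k-1}$ and $V_2^k$ have the same law. Since conditioning reduces entropy, $H(V_i\mid V_1^{i-1})$ is nonincreasing in $i$. Splitting according to the context $V_1^b$ gives

$$\mathbb E\log N_j(V_1^b)=H(V_{b+1}^k\mid V_1^b)\le\frac jk\log s_k\le(1-\eta)j.$$

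Call a word $z$ of length $b$ *thin* if $1\le N_j(z)\le2^{(1-\eta/2)j}$. By Markov's inequality, $V_1^b$ is thin with probability at least $\eta/2$. So there are at least $(\eta/2)s_k2^{-(1-\eta/2)j}$ thin words.

*Case 1: at least half of the thin words are clean.* By Lemma IV.2 and (7),

$$s_{k-2L}\ge\frac\eta4\,s_k\,2^{-(1-\eta/2)j}\,2^{j-5L}\ge2^{2LM}s_k.$$

Take $k'=k-2L$.

*Case 2: at least half are not clean.* A base of length at least $b-1$ has at most $2j+2$ possible positions in a word $vzv'$ with $|v|=|v'|=j$. In each position it covers all but at most $j+1$ letters of $z$. So one base prevents at most $(2j+2)2^{j+1}\le2^{3j}$ words $z$ from being clean.

At least $(\eta/4)s_k2^{-j}$ words are not clean. Hence some $S_{k'}$ with $k-j-1\le k'\le k-1$ contains at least $\theta s_k$ bases. By Lemma III.7 and $s_k\ge s_*$,

$$s_{k'}\ge\frac p2\big(\theta s_k-2^{p+1}\big)\ge\frac{p\theta}4s_k\ge2^{M(j+1)}s_k.$$

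This proves the claim.

To start the descent, fix $m$ with $2^m\ge s_*$, and put $i_0=W(m)$, which is finite by Lemma III.2. For $K\ge i_0+m$, each word of length $m$ begins some factor of $x^K$ of length $K-i_0$. Since $x^K\in S$, we get $s_{K-i_0}\ge s_*$.

Begin at $k=K-i_0$, and apply the claim as long as $s_k\le2^{(1-\eta)k}$. Every level $k$ reached satisfies

$$2^K\ge s_k\ge2^{M(K-i_0-k)}s_*.$$

Thus $k\ge(1-\eta/2)K-i_0$. For large $K$, this is at least $(1-\eta)K$ and at least $j+2$. The descent must therefore stop at a level $k\ge(1-\eta)K$ with $s_k>2^{(1-\eta)k}$. ∎

## Appendix C. Proofs: Waiting Times for Words

### A. Proof of Lemma V.1

Write $n=T_K$. Suppose that $u$ is unary, with $uc\notin S$ and $h=h(u)\ge4$. The word $uc$ occurs exactly once in $x^n$, at time $\rho+1$ say. By Lemma III.2, $\rho$ is the first or second occurrence of $u$.

Every $vu\in S$ is followed by $c$ somewhere in $x^n$, so it is a suffix of $x^\rho$. By Lemma III.6,

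$$N_i(u)=1\qquad(0\le i\le h).\tag{8}$$

**Four later occurrences.** Let $uv_1\cdots v_h\in S$. The word $x^n$ contains the $h+2$ words

$$uv_1\cdots v_i\bar v_{i+1}\quad(0\le i<h),\qquad uv_1\cdots v_h0,\qquad uv_1\cdots v_h1.$$

None of them lies in $S$, and they give $h+2$ different occurrences of $u$. Each of these occurrences is at a time at most $n-h-1$. Otherwise the corresponding word would be a factor of a suffix of $x^n$ of length at most $|u|+h\le K$, and so would lie in $S$.

Thus at least six occurrences of $u$ are at times at most $n-5$. At most one precedes $\rho$. So the first four occurrences after $\rho$ satisfy $\tau_1<\tau_2<\tau_3<\tau_4\le n-5$, and all are followed by $\bar c$.

**Their agreements increase.** The match of $\tau_m$ is an occurrence of $u$ followed by $c$, so it is $\rho$. Ties go to the later time, so $\operatorname{lcs}(\tau_i,\tau_m)<\operatorname{lcs}(\rho,\tau_m)$ for $i<m$. It follows that

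$$\operatorname{lcs}(\tau_i,\tau_m)=\operatorname{lcs}(\rho,\tau_i)<\operatorname{lcs}(\rho,\tau_m)\qquad(i<m).\tag{9}$$

In particular, among $\tau_1,\dots,\tau_{m-1}$, the time $\tau_{m-1}$ has strictly the longest agreement with $\tau_m$.

**Case 1: $\rho$ is the first occurrence of $u$.** The first four occurrences of $u\bar c$ are at the times $\tau_m+1$. By (9), the match of $\tau_m+1$ is $\tau_{m-1}+1$ for $m\ge2$. So the four following letters alternate. Then $u\bar c0$ and $u\bar c1$ both lie in $S$, contradicting (8).

**Case 2: an occurrence $\tau_0$ precedes $\rho$.** It is followed by $\bar cd$ for some letter $d$. Put $d_m=x_{\tau_m+2}$. Then $d_1=\bar d$. For $m\ge2$, the match of $\tau_m+1$ is $\tau_0+1$ or $\tau_{m-1}+1$, so $d_m$ is $\bar d$ or $\bar d_{m-1}$.

No two consecutive letters $d_m$ equal $d$, so at least two of the four equal $\bar d$. Hence $u\bar c\bar d\in S$, and (8) gives $u\bar cd\notin S$. As $u\bar cd$ already occurs at time $\tau_0+2$, all four $d_m$ equal $\bar d$.

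The first four occurrences of $u\bar c\bar d$ are therefore at the times $\tau_m+2$. By (9), the letters following them alternate. So $u\bar c\bar d0$ and $u\bar c\bar d1$ both lie in $S$, again contradicting (8). This proves $h(u)\le3$.

Finally, suppose that $u$ and $u'$ are unary and that $u$ is a suffix or prefix of $u'$. Since $u'$ has an extension in $S$, we have $|u'|-|u|+1\le h(u)\le3$. This gives the second assertion. ∎

### B. Proof of Theorem V.3

Let $(X_t)_{t\in\mathbb Z}$ be independent fair bits. Let

$$D_t=\sum_{i\ge1}\mathbf 1\{X_{t-i+1}^t\in S\},$$

the length of the longest suffix at time $t$ that lies in $S$. Then $\mathbb P(D_t\ge i)=s_i2^{-i}$. The variables $D_0$ and $D_K$ are independent, because words of $S$ have length at most $K$.

Define

$$f(u,c)=\mathbf 1\{uc\in S\}-\tfrac12N_1(u),\qquad g(a,u)=\mathbf 1\{au\in S\}-\tfrac12N_1(u).$$

By (3), $f$ averages to zero over $c$, and $g$ averages to zero over $a$. Both vanish unless $u$ is unary, in which case they equal $\pm\frac12$. Moreover,

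$$D_t-D_{t-1}=\sum_{s=t-K}^{t-1}\Big(f(X_{s+1}^{t-1},X_t)-g(X_s,X_{s+1}^{t-1})\Big).$$

Sum over $1\le t\le K$. Group the $f$ terms by $t$ and the $g$ terms by $s$, obtaining

$$D_K-D_0=\sum_{t=1}^KA_t-\sum_{s=1-K}^{K-1}B_s.$$

Here $A_t$ depends only on $(X_i)_{i\le t}$, and has mean zero given $(X_i)_{i<t}$. Likewise $B_s$ depends only on $(X_i)_{i\ge s}$, and has mean zero given $(X_i)_{i>s}$.

The words $u$ appearing in $A_t$ are suffixes of one word, and those in $B_s$ are prefixes of one word. So $|A_t|,|B_s|\le3/2$ by Lemma V.1. Apply Azuma's inequality [14] to each sum, reading the second backwards. For $\lambda>0$, this gives

$$\mathbb P(D_K-D_0\ge\lambda)\le2\exp\Big(-\frac{\lambda^2}{36K}\Big).\tag{10}$$

Now take $K=\lfloor(1+\delta)k\rfloor-2$. Then $K\le2k$, and $T_K\le2^{(1+\delta)k}$ by (2). Fix $\eta\in(0,\delta/2)$, and let $k_*\le K$ be the level supplied by Proposition IV.3. Then

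$$\mathbb P(D_K\ge k_*)\ge2^{-2\eta k},\qquad k_*-k\ge(\delta-2\eta)k-3.$$

By independence, $\mathbb P(D_K\ge k_*)\,\mathbb P(D_0<k)\le\mathbb P(D_K-D_0\ge k_*-k)$. So (10) gives, for large $k$,

$$1-s_k2^{-k}=\mathbb P(D_0<k)\le2^{1+2\eta k}\exp\Big(-\frac{((\delta-2\eta)k-3)^2}{72k}\Big).$$

For $\eta$ small enough in terms of $\delta$, and $k$ large, the right side is at most $e^{-\delta^2k/80}$. Every word of $S_k$ occurs by time $T_K$, which proves the theorem. ∎
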